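# Interior $C^{1,1}$ regularity of rooftop envelopes and geodesics on strongly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every strongly pseudoconvex domain with $C^4$ boundary, the plurisubharmonic envelope of a semiconcave obstacle is locally $C^{1,1}$. Its Hessian is $O(\delta^{-3/2})$, where $\delta$ is the distance to the boundary, and this rate is sharp. This covers rooftop envelopes and solves the interior regularity problem of Di Nezza and Rashkovskii. Envelopes and geodesics lose no Hölder exponent in the interior. Geodesics between strictly plurisubharmonic $C^{1,1}$ functions with equal boundary values are locally $C^{1,1}$, jointly in space and time. Without a condition on the boundary values they need not be $C^1$.

## 1. Introduction

Throughout, $\Omega\Subset\mathbb C^n$ is a strongly pseudoconvex domain with $C^4$ boundary, and $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. We write $\Omega=\{\psi>0\}$, where $-\psi$ is a strictly plurisubharmonic (psh) $C^4$ defining function near $\overline\Omega$. We normalize it so that $\psi\le 1/9$.

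For $h\in C(\overline\Omega)$, let $P(h)$ be the largest psh minorant of $h$. The *rooftop envelope* is $P(u_0,u_1)=P(\min\{u_0,u_1\})$.

Call $f(z,t)$ *jointly psh* if $f(z,\zeta+\bar\zeta)$ is psh. For $u_0,u_1\in PSH(\Omega)\cap C(\overline\Omega)$, the *geodesic* $u(z,t)=u_t(z)$ is the largest jointly psh function on $\Omega\times(0,1)$ lying below
$$\Psi(z,t)=(1-t)u_0(z)+tu_1(z).$$

### Previous results

- Di Nezza and Rashkovskii [DR] prove that $C^{0,\alpha}$ data give $C^{0,\alpha/2}$ geodesics and rooftop envelopes. They obtain Lipschitz regularity for $C^{1,1}$ data with $u_0-u_1$ constant on $\partial\Omega$. In the ball, for $C^{1,1}$ data, they bound the spatial second derivatives of the geodesic by $C\delta^{-2}$ and the Laplacian of $P(u_0,u_1)$ locally. They leave second-order regularity of envelopes on other domains open.
- Dinew's preprint [Di] states global $C^{1,1}$ regularity of $P(h)$ when $h$ and $\partial\Omega$ are $C^{3,1}$. This does not cover rooftop obstacles. For semiconcave obstacles he treats the ball, and leaves open the analogue on general domains of the interior theorem of De Philippis and Figalli [DF] for convex envelopes.
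- For the Monge–Ampère Dirichlet problem without an obstacle, Zhou [Z] extended the interior $C^{1,1}$ estimate of Bedford and Taylor [BT] from the ball to $C^3$ strongly pseudoconvex domains, for $C^{1,1}$ data. He also gives an interior gradient estimate for Lipschitz data. He uses Krylov's probabilistic method [K].
- For geodesics with zero boundary values, second-order estimates were known in the ball [A] and for toric data on Reinhardt domains [AD1, AD2, AD3]. On general domains the known regularity was Lipschitz; see the introduction of [AD3].

### New results

Put
$$\varrho(x,z)=|x-z|+\big|\sqrt{\psi(x)}-\sqrt{\psi(z)}\big|.$$
Let $0<\alpha\le1$. We call $h$ *$(1+\alpha)$-semiconcave with constant $L$* if for each $z\in\overline\Omega$ there is a real linear form $l_z$ with $\|l_z\|\le L$ and
$$h(x)\le h(z)+l_z(x-z)+L|x-z|^{1+\alpha}\qquad(x\in\overline\Omega).$$
The minimum of finitely many $C^{1,\alpha}(\overline\Omega)$ functions has this property.

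**Theorem 1.** There is a constant $C$, depending only on $\Omega$ and $\psi$, such that the following hold.

(a) If $h$ has a concave modulus of continuity $\omega$, then $|P(h)(x)-P(h)(z)|\le C\omega(\varrho(x,z))$.

(b) If $h$ is $(1+\alpha)$-semiconcave with constant $L$, then $P(h)\in C^{1,\alpha}_{\rm loc}(\Omega)$. If $\alpha=1$, then $|D^2P(h)|\le CL\delta^{-3/2}$ almost everywhere.

In particular, $P(u_0,u_1)\in C^{1,1}_{\rm loc}(\Omega)$ for all $u_0,u_1\in C^{1,1}(\overline\Omega)$.

**Corollary 2.** If the psh functions $u_0,u_1$ have a concave modulus of continuity $\omega$, then $|u_t(x)-u_t(z)|\le C\omega(\varrho(x,z))$ for all $t$. Thus $C^{0,\alpha}$ data give $u_t\in C^{0,\alpha}_{\rm loc}(\Omega)\cap C^{0,\alpha/2}(\overline\Omega)$, uniformly in $t$.

**Theorem 3.** Let $u_0,u_1\in PSH(\Omega)\cap C^{1,1}(\overline\Omega)$ agree on $\partial\Omega$. Assume:

(N) There is $v\in PSH(\Omega)\cap C(\overline\Omega)$ with $v=u_0$ on $\partial\Omega$ and $v>\max\{u_0,u_1\}$ in $\Omega$.

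Then $u\in C^{1,1}_{\rm loc}(\Omega\times(0,1))$, and
$$|D_z^2u|\le C\delta^{-1},\qquad 0\le \partial_t^2u\le C\,t^{-2}(1-t)^{-2}.$$

Condition (N) holds with $v=0$ if $u_0,u_1$ vanish on $\partial\Omega$ and neither is identically zero. It also holds if both are strictly psh in $\Omega$. In that case take for $v$ the Perron–Bremermann envelope of the boundary values; adding a small bump to $u_j$ shows that $v>u_j$. A constant difference $u_1-u_0=c$ on $\partial\Omega$ is removed by passing to $u_t-ct$.

**Theorem 4.** In the unit ball $\mathbb B$, for arbitrary $u_0,u_1\in PSH(\mathbb B)\cap C^{1,1}(\overline{\mathbb B})$, we have $u\in C^{1,1}_{\rm loc}(\mathbb B\times(0,1))$, and
$$|D_z^2u|\le C\delta^{-3/2},\qquad 0\le \partial_t^2u\le C\,t^{-2}(1-t)^{-2}.$$

Section 7 shows that the powers of $\delta$ in Theorems 1, 3 and 4 cannot be improved in general. It also shows that Theorem 4 is false on general strongly pseudoconvex domains, even for real-analytic strictly psh data.

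Our second-order results are interior. They do not contain the regularity up to the faces of $\Omega\times(0,1)$ obtained for toric data in [AD3]. We do not know whether (N) can be dropped.

**Method.** We show that a suitable sup-convolution of the envelope is again a competitor. Automorphisms of the ball are replaced by motions of weighted points that preserve subharmonicity infinitesimally. These motions are a deterministic version of the time changes, rotations and changes of measure in [K, Z]. The barrier $|\xi|^2+d\psi(\xi)^2/\psi$ also comes from that method. The square-root penalty on three points follows an idea of Ishii and Lions [IL]. A difficulty absent from the second-order estimate of [Z] is that a rooftop envelope need not be globally Lipschitz.

## 2. Preliminaries

We use the following known facts. For $h\in C(\overline\Omega)$, the envelope $P(h)$ is continuous on $\overline\Omega$ [W]. By [DR, Theorems A and D], the geodesic is continuous on $\overline\Omega\times[0,1]$, equals $\Psi$ on the boundary, and satisfies
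$$u_t=\sup_{c\in\mathbb R}\{P(u_0,u_1-c)+ct\},\qquad P(u_0,u_1)=\inf_{0<t<1}u_t.\tag{1}$$
Clearly $\|P(h)-P(\tilde h)\|_\infty\le\|h-\tilde h\|_\infty$.

Write
$$\nabla f=(f_{z_j})_j,\qquad \nabla f\cdot\eta=\sum f_{z_j}\eta_j,\qquad \mathcal Lf(z;\eta)=\sum f_{z_j\bar z_k}\eta_j\bar\eta_k.$$
Fix $\gamma>0$ with $\mathcal L\psi(z;\eta)\le-\gamma|\eta|^2$ on $\overline\Omega$. For a function of $\lambda\in\mathbb C$, the symbols $\partial,\bar\partial,\Delta$ denote $\partial_\lambda,\partial_{\bar\lambda},\partial_\lambda\partial_{\bar\lambda}$ **evaluated at $\lambda=0$**. Positive constants $c,C$ may change from line to line.

**Lemma 5.** If $h$ is $L$-Lipschitz, then $h-CL\sqrt\psi\le P(h)\le h$.

*Proof.* Extend and mollify $h$ to get $h_\varepsilon$ with $|h_\varepsilon-h|\le L\varepsilon$ and $|D^2h_\varepsilon|\le CL/\varepsilon$. For large $C'$, the function $h_\varepsilon-L\varepsilon-C'L\psi/\varepsilon$ is a psh minorant of $h$. At a given point $z$, take $\varepsilon=\sqrt{\psi(z)}$. ∎

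**Lemma 6.** Let $g$ be real-valued and upper semicontinuous on an open set. Suppose that for every point $z$ and unit vector $\eta$ there is a $C^2$ germ $f(\lambda)\le g(z+\lambda\eta)$ with $f(0)=g(z)$ and $\Delta f\ge0$. Then $g$ is psh.

*Proof.* Otherwise, on some complex line, $g+\varepsilon|\lambda|^2-k$ has a local maximum for some $\varepsilon>0$ and some harmonic $k$. The same is true with $g$ replaced by the germ that touches it from below at that point. This is impossible, since the resulting function has positive Laplacian there. ∎

We also use a standard observation. If a continuous psh function $f$ satisfies $f(z+\xi)+f(z-\xi)-2f(z)\le K|\xi|^2$ on an open set for small $\xi$, then $|D^2f|\le CK$ there. Indeed, in the sense of distributions, $\partial_\xi^2f\le K|\xi|^2$ and $\partial_\xi^2f\ge-\partial_{i\xi}^2f$.

## 3. Envelopes

In this section constants depend only on $\Omega$ and $\psi$.

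### 3.1. Moving weighted points

Fix $z\in\Omega$ and a unit vector $\eta$. Functions of $z$ will be differentiated along $z(\lambda)=z+\lambda\eta$. Put
$$p=\nabla\psi(z)\cdot\eta,\qquad H=-\mathcal L\psi(z;\eta)\ge\gamma .$$

Fix a small $\sigma_0\le1/9$. If $\psi(z)\le\sigma_0$ and $x=z+\xi$ with $|\xi|\le\sigma_0$, then $|\nabla\psi(x)|\ge c$, and we define
$$W=\eta+\big(p-\nabla\psi(x)\cdot\eta\big)\frac{\overline{\nabla\psi(x)}}{|\nabla\psi(x)|^2}.$$
Then $\nabla\psi(x)\cdot W=p$. Since $\psi\in C^4$, Taylor's formula gives
$$W=\eta+A\xi+O(|\xi|^2),\qquad \mathcal L\psi(x;W)=-H+\Lambda\xi+O(|\xi|^2).\tag{2}$$
Here $A$ and $\Lambda$ are real-linear, depend on $(z,\eta)$, and have norm at most a fixed constant $C_0$.

Let $0<\kappa\le\sigma\le\sigma_0$ be constants, to be chosen in Lemma 7. We call $\{0<\psi\le\sigma\}$ the *collar* and $\{\psi>\sigma\}$ the *core*. Set
$$G=\psi+\kappa,\qquad \ell=\log(1+\psi/\kappa),\qquad \chi=\psi-\psi^{3/2}.$$
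Then $G\le1$ and $\frac23\psi\le\chi\le\psi$. Once $\kappa$ is fixed, $\ell\asymp\psi$. We have
$$\partial\ell=\frac pG,\qquad \Delta\ell=-\frac HG-\frac{|p|^2}{G^2},\qquad |\partial\chi|\le|p|,\qquad \Delta\chi\le-\frac\gamma2-\frac{3|p|^2}{4\sqrt\psi}.\tag{3}$$

A *weighted point* is a pair $(x,w)\in\Omega\times(0,\infty)$. Its *displacement* from $z$ is
$$E=(\xi,r,\tau)=\Big(x-z,\ \frac{\psi(x)-\psi(z)}{\ell(z)},\ w-1\Big)\in\mathbb C^n\times\mathbb R^2 .$$
For $|E|\le\sigma_0$, we move the weighted point together with $z(\lambda)$ by
$$x(\lambda)=x+(\lambda-\bar b|\lambda|^2)V,\qquad w(\lambda)=w\,\big(1+2\operatorname{Re}(b\lambda)\big).\tag{4}$$
If $z$ is in the core, take $V=\eta$ and $b=0$. If $z$ is in the collar, take
$$\mu=\frac rG,\qquad V=(1+\mu)W,\qquad b=\frac{\mu p}{2G}.$$

For every real $C^2$ function $f$,
$$\Delta[f(x)]=\mathcal Lf(x;V)-2\operatorname{Re}\big(\bar b\,\nabla f(x)\cdot V\big).$$
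In the product with $w$, the last term cancels:
$$\Delta[wf(x)]=w\,\mathcal Lf(x;V).\tag{5}$$

We now compute the derivatives of the displacement $E(\lambda)$. In the collar,
$$\partial(\ell r)=(1+\mu)p-p=r\,\partial\ell,$$
so $\partial r=0$. By (2),
$$\begin{aligned}\Delta(\ell r)&=(1+\mu)^2\mathcal L\psi(x;W)-(1+\mu)\frac{\mu|p|^2}{G}+H\\&=-2\mu H+\Lambda\xi-\frac{\mu|p|^2}G+O(|E|^2).\end{aligned}$$
By (3), $r\Delta\ell=-\mu H-\mu|p|^2/G$. Hence, in the collar,
$$\begin{gathered}\bar\partial\xi=0,\qquad \partial r=0,\qquad \Delta\tau=0,\\ \partial\xi\approx\mu\eta+A\xi,\qquad \Delta\xi\approx-\bar b\eta,\qquad \ell\Delta r\approx-\mu H+\Lambda\xi,\qquad \partial\tau\approx b.\end{gathered}\tag{6}$$
Here $\approx$ means equality up to $O(|E|^2)$, with a constant that may depend on $\kappa$.

In the core, put $s=\ell r=\psi(x)-\psi(z)$. Then
$$\xi,\tau\text{ are constant},\qquad s\approx\Lambda_0\xi,\qquad \partial s\approx\Lambda_1\xi,\qquad \Delta s\approx\Lambda_2\xi.\tag{7}$$
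The $\Lambda_j$ are real-linear and depend on $(z,\eta)$. Enlarging $C_0$, we may assume they have norm at most $C_0$. Note that $C_0$ is independent of $\sigma$ and $\kappa$.

Now let $E(\lambda)=(\xi,r,\tau)$ be any $C^2$ germ. Define $\mu=r/G$ and $b=\mu p/(2G)$ at $\lambda=0$, and $s=\ell r$. We say that $E$ is a *solution with error $e$* if it satisfies (6) in the collar, or (7) in the core, with each $\approx$ holding up to a term of modulus at most $e$.

These equations are real-linear in $E$. So a sum of solutions is a solution, and the errors add.

### 3.2. Two barriers

**Lemma 7.** One can choose $\sigma,\kappa$ and positive constants $M,\theta_0,N,\sigma_1,c_1$ so that
$$B(E)=(\kappa+\chi)|\xi|^2+M\ell r^2+\theta_0(1+\psi)\tau^2,\qquad Q(E)=r^2+N(|\xi|^2+\tau^2)$$
have the following properties, for every solution with error $e$.

(i) $\Delta B(E)\le-c|E|^2+Ce^2$.

(ii) Suppose $e\le c_1|E|$. Then $\Delta[\chi Q(E)^2]\le-c|E|^4$ if $\psi(z)\le\sigma_1$, and $\Delta[\chi Q(E)^2]\le C|E|^4$ otherwise.

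*Proof.* (i) Take $M=18/\gamma$, and let $B_0=(\kappa+\chi)|\xi|^2+M\ell r^2$.

First let $z$ be in the collar and $e=0$. From (3) and (6),
$$\Delta(\ell r^2)=r^2\Delta\ell+2r\ell\Delta r=-3GH\mu^2-\mu^2|p|^2+2G\mu\Lambda\xi .$$
Next, $|\partial\xi|\le|\mu|+C_0|\xi|$ and $\kappa+\chi\le G$. Also $2G|\Delta\xi|=|\mu p|$. Therefore
$$\Delta[(\kappa+\chi)|\xi|^2]\le\Big(-\frac\gamma2-\frac{3|p|^2}{4\sqrt\psi}+2C_0|p|+2C_0^2G\Big)|\xi|^2+3|\mu p||\xi|+2G\mu^2 .$$
We use the three inequalities
$$\begin{aligned}2C_0|p|&\le\frac{3|p|^2}{4\sqrt\psi}+\frac43C_0^2\sqrt\psi,\\ 3|\mu p||\xi|&\le M\mu^2|p|^2+\frac\gamma8|\xi|^2,\\ 2MC_0|\mu||\xi|&\le\mu^2+M^2C_0^2|\xi|^2.\end{aligned}$$
Since $3MH\ge54$, they give
$$\Delta B_0\le\Big(-\frac{3\gamma}8+\frac43C_0^2\sqrt\psi+(2+M^2)C_0^2G\Big)|\xi|^2-51G\mu^2 .$$
Here $\psi\le\sigma$, $G\le2\sigma$ and $G\mu^2\ge r^2$. We can therefore fix $\sigma$, independently of $\kappa$, so that $\Delta B_0\le-\frac\gamma4|\xi|^2-r^2$.

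Now allow errors. In $\Delta B_0$, the derivative $\Delta r$ occurs only through $\ell\Delta r$. The only unbounded coefficient is $\Delta\chi$, and it multiplies $|\xi|^2$, which involves no error. Hence
$$\Delta B_0\le-\frac\gamma4|\xi|^2-r^2+C(e|E|+e^2).\tag{8}$$

In the core, $B_0=(\kappa+\chi)|\xi|^2+Ms^2/\ell$, and $|s|,|\partial s|,|\Delta s|\le C_0|\xi|+e$. As $\kappa\to0$, the function $\ell$ tends to infinity uniformly on the core, while its first and second derivatives stay bounded. Thus $1/\ell\to0$ in $C^2$ on the core, and
$$\Delta B_0+r^2\le-\frac\gamma2|\xi|^2+o(1)\,(|\xi|^2+e^2).$$
Fix $\kappa$ so small that (8) holds in the core too.

In both regions $\Delta\tau=0$ and $|\partial\tau|\le C|r|+e$. So
$$\Delta[(1+\psi)\tau^2]\le-\gamma\tau^2+4|p\,\tau\,\partial\tau|+4|\partial\tau|^2\le-\frac\gamma2\tau^2+C(r^2+e^2).$$
Add a small multiple $\theta_0$ of this to (8), and apply Young's inequality to $e|E|$. This proves (i).

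(ii) Let $N\ge1$, so that $|E|^2\le Q\le N|E|^2$. Suppose $z$ is in the collar and $e\le|E|$. By (6),
$$2r\ell\Delta r\le-2\gamma r^2+2|r|(C_0|\xi|+e)\le\frac{(C_0|\xi|+e)^2}{2\gamma}.$$
Since $\chi/\ell$ is bounded, we obtain
$$\chi\Delta Q\le C_1(|\xi|^2+e^2)+C_N\psi Q,\qquad |\partial Q|\le C_NQ,$$
with $C_1$ independent of $N$. Fix $N\ge\max\{1,16C_1/\gamma\}$, and fix $c_1\le1$ with $C_1c_1^2\le\gamma/16$. For $e\le c_1|E|$,
$$\begin{aligned}\Delta(\chi Q^2)&=Q^2\Delta\chi+4Q\operatorname{Re}(\bar\partial\chi\,\partial Q)+2\chi|\partial Q|^2+2\chi Q\Delta Q\\&\le Q^2\Big(-\frac\gamma4-\frac{3|p|^2}{4\sqrt\psi}+C|p|+C\psi\Big)\le Q^2\Big(-\frac\gamma4+C\sqrt\psi\Big).\end{aligned}$$
This gives the first assertion for a small $\sigma_1\le\sigma$. Where $\psi>\sigma_1$, all coefficients are bounded and $|\partial E|+|\bar\partial E|+|\Delta E|\le C|E|$. This gives the second. ∎

### 3.3. Penalties

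The displacement of a weighted point moving by (4) is a solution with error $C|E|^2$. Fix $\varepsilon_0\le\sigma_0$ so small that $|E|\le\varepsilon_0$ implies all of the following:

- $\Delta B(E)\le-c|E|^2$;
- the conclusions of Lemma 7(ii);
- $\frac12\psi(z)\le\psi(x)\le2\psi(z)$ and $\frac12\le w\le2$.

For $k\in\{1,2\}$, a *configuration* over $z$ consists of $k$ weighted points $(x_i,w_i)$ whose displacements $E_i=(\xi_i,r_i,\tau_i)$ satisfy
$$m:=\Big(\sum|E_i|^2\Big)^{1/2}\le\varepsilon_0 .$$
Define $\Phi_1=\sqrt{B(E_1)}$. For $k=2$ define
$$R=\chi\big(Q(E_1)^2+Q(E_2)^2\big)+\theta_1B(E_1+E_2),\qquad \Phi_2=B(E_1)+B(E_2)+\theta_2\sqrt R .$$
These functions are continuous, and they are $C^2$ where $m>0$.

**Lemma 8.** For suitable $\theta_1,\theta_2>0$, we have $\Delta\Phi_k\le0$ under the motion (4) whenever $m>0$.

*Proof.* For a positive function $f$ we have $\Delta\sqrt f\le\Delta f/(2\sqrt f)$. This settles $k=1$.

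For $k=2$, the sum $E_1+E_2$ is a solution with error $Cm^2$. By Lemma 7(i), $\Delta B(E_1+E_2)\le Cm^4$. By Lemma 7(ii), for small $\theta_1$ we have $\Delta R\le0$ where $\psi\le\sigma_1$. Elsewhere $\Delta R\le Cm^4$ and $R\ge cm^4$. So $\Delta\sqrt R\le Cm^2$ in both cases. Since $\Delta[B(E_1)+B(E_2)]\le-cm^2$, a small $\theta_2$ works. ∎

Because $B(E)\asymp|\xi|^2+\psi r^2+\tau^2$, we have, with $\psi=\psi(z)$,
$$\begin{aligned}\Phi_1&\asymp|\xi_1|+|\tau_1|+\sqrt\psi\,|r_1|,\\ \Phi_2&\asymp\sum_{i=1}^2\big(|\xi_i|^2+\tau_i^2+\sqrt\psi\,r_i^2\big)+|\xi_1+\xi_2|+|\tau_1+\tau_2|+\sqrt\psi\,|r_1+r_2|.\end{aligned}\tag{9}$$

### 3.4. The comparison

**Proposition 9.** Let $h$ vanish at some point of $\overline\Omega$. Assume that $h$ is $1$-Lipschitz if $k=1$, and $2$-semiconcave with constant $1$ if $k=2$. Put $f=P(h)$. Then, for a constant $K$ and all configurations,
$$\frac1k\sum_iw_if(x_i)-f(z)\le K\Phi_k .$$

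*Proof.* The function $h$ and its Lipschitz constant are bounded by $C$. We first note that
$$\frac1k\sum w_ih(x_i)\le h(z)+C\Phi_k.$$
For $k=1$ this is immediate from (9). For $k=2$ it follows from (9) and
$$\sum w_ih(x_i)\le(2+\tau_1+\tau_2)h(z)+l_z(\xi_1+\xi_2+\tau_1\xi_1+\tau_2\xi_2)+2\sum|\xi_i|^2 .$$

Set $F=\frac1k\sum w_if(x_i)-K\Phi_k$. Since $f\le h$, we have $F\le h(z)-(K-C)\Phi_k$. When $m=\varepsilon_0$, (9) gives $\Phi_k\ge c\sqrt{\psi(z)}$. By Lemma 5 we can fix $K$ so that
$$F\le h(z)\ \text{ always},\qquad F<f(z)\ \text{ when }m=\varepsilon_0.\tag{10}$$
Let $g(z)$ be the maximum of $F$ over all configurations over $z$. The configuration with $m=0$ shows that $g\ge f$, and (10) gives $g\le h$. It suffices to prove that $g$ is psh, since then $g\le f$.

Fix an open set $O\Subset\Omega$. The configurations over $\overline O$ form a compact set, and their points $x_i$ stay in a compact subset of $\Omega$. Replace $f$ by a mollification $\tilde f$, which is smooth and psh near that subset. Define $\tilde F$ and $\tilde g$ accordingly. Then $\tilde g$ is upper semicontinuous on $O$, and it converges uniformly to $g$ as the mollification becomes finer. By (10) and compactness, for fine mollifications no maximizer has $m=\varepsilon_0$.

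Take $z\in O$, a unit vector $\eta$, and a maximizer over $z$.

- If $m=0$, the subharmonic germ $\tilde f(z+\lambda\eta)$ touches $\tilde g$ from below.
- If $0<m<\varepsilon_0$, move the weighted points by (4). They form a configuration over $z+\lambda\eta$ for small $\lambda$. So $\tilde F(\lambda)$ touches $\tilde g(z+\lambda\eta)$ from below, and $\Delta\tilde F\ge0$ by (5) and Lemma 8.

By Lemma 6, $\tilde g$ is psh. Hence so is $g$. ∎

### 3.5. Proof of Theorem 1 and Corollary 2

Put $f=P(h)$. The operator $P$ commutes with adding constants and with multiplying by positive constants, so we may normalize $h$ as in Proposition 9.

**(a)** First let $h$ be $1$-Lipschitz. Take $x,z\in\Omega$, and let $E$ be the displacement of $(x,1)$ from $z$. If $|E|\le\varepsilon_0$, then Proposition 9 and the bound $\psi(x)\le2\psi(z)$ give
$$f(x)-f(z)\le C\Big(|x-z|+\frac{|\psi(x)-\psi(z)|}{\sqrt{\psi(z)}}\Big)\le C\varrho(x,z).$$
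If $|E|>\varepsilon_0$, then either $|x-z|\ge c$ or $|\psi(x)-\psi(z)|\ge c\psi(z)$. In both cases $\varrho(x,z)\ge c\sqrt{\psi(z)}$, and Lemma 5 gives
$$f(x)-f(z)\le h(x)-h(z)+C\sqrt{\psi(z)}\le C\varrho(x,z).$$

For a general concave modulus, let
$$h_\varepsilon(x)=\inf_{y\in\overline\Omega}\Big\{h(y)+\frac{\omega(\varepsilon)}\varepsilon|x-y|\Big\}.$$
This function is $\omega(\varepsilon)/\varepsilon$-Lipschitz, and $h-\omega(\varepsilon)\le h_\varepsilon\le h$. Hence
$$|f(x)-f(z)|\le\omega(\varepsilon)+C\frac{\omega(\varepsilon)}\varepsilon\varrho(x,z).$$
Take $\varepsilon=\varrho(x,z)$.

**(b)** Let $\alpha=1$ and $L=1$. Apply Proposition 9 to the weighted points $(z\pm\xi,1)$, where $|\xi|\le c\psi(z)$. Then $|r_i|\le C|\xi|/\psi$ and $|r_1+r_2|\le C|\xi|^2/\psi$. By (9),
$$f(z+\xi)+f(z-\xi)-2f(z)\le C\psi(z)^{-3/2}|\xi|^2.$$
The observation at the end of Section 2 gives $|D^2f|\le C\delta^{-3/2}$.

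For $\alpha<1$ and $0<\varepsilon\le1$, let
$$h_\varepsilon(x)=\inf_{y\in\overline\Omega}\big\{h(y)+l_y(x-y)+L\varepsilon^{\alpha-1}|x-y|^2\big\}.$$
Then $h-L\varepsilon^{1+\alpha}\le h_\varepsilon\le h$, and $h_\varepsilon$ is $2$-semiconcave with constant $CL\varepsilon^{\alpha-1}$. Apply the case $\alpha=1$ to $h_\varepsilon$ with $\varepsilon=|\xi|$. This gives, locally uniformly,
$$|f(z+\xi)+f(z-\xi)-2f(z)|=O(|\xi|^{1+\alpha}).$$
By the second-difference characterization of Hölder spaces, $f\in C^{1,\alpha}_{\rm loc}$.

For Corollary 2, every obstacle $\min\{u_0,u_1-c\}$ has modulus $\omega$. Apply (a) and take the supremum in (1). ∎

## 4. The spatial estimate in Theorem 3

From now on constants may depend on the data. Put
$$s=d\psi_z(\xi),\qquad \nu_z(\xi)=|\xi|^2+\frac{s^2}{\psi(z)},\qquad U(z,t,\xi)=\frac{u(z+\xi,t)+u(z-\xi,t)}2 .$$
We prove that, for some $\varepsilon_1>0$,
$$U-u\le C\nu_z(\xi)\qquad\text{whenever }\nu_z(\xi)\le\varepsilon_1^2\psi(z).\tag{11}$$

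Since $|u_0-u_1|\le C\psi$, the psh function $u_0-C\psi$ lies below $\Psi$. Therefore
$$\Psi-C\psi\le u\le\Psi.\tag{12}$$

**Step 1: a barrier near the boundary.** Let $g=\sqrt{\psi+\beta}$ and $B_1(z,\xi)=g|\xi|^2+s^2/\psi$. We claim that, for small $\beta>0$, whenever $\psi(z)\le\beta$ and $\xi,\eta\in\mathbb C^n$, there is $a\in\mathbb C^n$ with
$$\Delta B_1(z+\lambda\eta,\xi+\lambda a)\le0.\tag{13}$$

If $\eta=0$, take $a=0$. Otherwise assume $|\eta|=1$, define $p,H$ as before, and put $r=s/\psi$. We have $\partial s=\nabla\psi\cdot a+O(|\xi|)$, where the last term does not depend on $a$. Since $|\nabla\psi|\ge c$, we can choose $a=r\eta+O(|\xi|)$ so that $\partial s=rp$. Then $\partial r=0$, and
$$\Delta s=2\operatorname{Re}\sum\psi_{z_j\bar z_k}a_j\bar\eta_k+O(|\xi|)=-2rH+O(|\xi|).$$
Thus $\psi\Delta r=-rH+O(|\xi|)$, and
$$\Delta(\psi r^2)\le-3\gamma r^2+C|r||\xi|.$$
Moreover, because $\Delta(g^2)=-H$,
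$$\Delta(g|\xi|^2)\le\Big(\Delta g+\frac{|\partial g|^2}g\Big)|\xi|^2+2g|a|^2\le-\frac\gamma{2g}|\xi|^2+Cg\,(r^2+|\xi|^2).$$
The constants do not depend on $\beta$, and $g\le\sqrt{2\beta}$. The sum is therefore nonpositive for small $\beta$. Fix such a $\beta$.

**Step 2: an interior barrier depending on the solution.** By (N), the function $q=v-u$ is continuous on $\overline\Omega\times[0,1]$, vanishes on $\partial\Omega\times[0,1]$, and is positive elsewhere. Choose $q_0>0$, then $\beta'\in(0,\beta/4)$, then $N>0$, so that
$$q>5q_0\ \text{ on }\{\psi\ge\beta/2\},\qquad q<q_0\ \text{ on }\{\psi\le2\beta'\},$$
$$e^{-Nq_0}|\xi|^2\le B_1\le e^{Nq_0}|\xi|^2\ \text{ on }\{\beta'\le\psi\le\beta\}.$$

Call $\xi$ *admissible* if $\nu_z(\xi)\le\varepsilon_1^2\psi(z)$. Then $|\xi|\le\varepsilon_1\sqrt\psi$ and $|s|\le\varepsilon_1\psi$. For small $\varepsilon_1$, the segment $[z-\xi,z+\xi]$ therefore lies in $\{\psi\ge\psi(z)/2\}\subset\Omega$. By uniform continuity of $u$, we may also require
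$$|U-u|<\min\{q_0,1/N\}\quad\text{for admissible }\xi.\tag{14}$$

Define
$$B_2=e^{N(U-v(z)+3q_0)}|\xi|^2,\qquad \mathcal B=\begin{cases}B_1,&\psi\le\beta',\\ \min\{B_1,B_2\},&\beta'<\psi<\beta,\\ B_2,&\psi\ge\beta.\end{cases}$$
Our choices give $\mathcal B=B_1$ on $\{\psi\le2\beta'\}$ and $\mathcal B=B_2$ on $\{\psi\ge\beta/2\}$. So $\mathcal B$ is continuous, and $\mathcal B\asymp\nu_z(\xi)$.

**Step 3: the comparison.** Put $F=U-K\mathcal B$. We have $U\le\Psi+C|\xi|^2$. By (12), for large $K$ we have $F\le\Psi$ for all admissible $\xi$, and $F<u$ when $\nu_z(\xi)=\varepsilon_1^2\psi(z)$.

We claim that $\max_\xi F$, taken over admissible $\xi$, is jointly psh. It then lies below $u$, which proves (11).

Work over a relatively compact open subset of $\Omega\times(0,1)$. Replace $u$ and $v$ by fine mollifications in the definitions of $q$, $U$, $\mathcal B$ and $F$. The strict inequalities above persist by compactness, and the maxima converge uniformly. So, to prove the claim, we may assume that $u$ and $v$ are smooth.

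We apply Lemma 6 along a line $(z+\lambda\eta,\ t+2\operatorname{Re}(\lambda\eta_0))$. Let $\xi$ be a maximizer at $(z,t)$. It lies in the interior of the admissible set. If $\xi=0$, then $u$ is the required touching function. Suppose $\xi\ne0$. For every holomorphic motion $\xi(\lambda)$ we have $\Delta U\ge0$. At least one of two cases occurs.

*Case 1: $\psi(z)<\beta$ and $\mathcal B=B_1$ at the maximizer.* Then $F\ge U-KB_1$ nearby, with equality at the maximizer. Move $\xi$ as in (13). This gives $\Delta(U-KB_1)\ge0$.

*Case 2: $\psi(z)>\beta'$ and $\mathcal B=B_2$ at the maximizer.* Put $T=KB_2$. Then $F\ge U-T$ nearby, with equality at the maximizer. Since $F\ge u$ there, (14) gives $NT\le N(U-u)<1$.

Let $D=\partial[U(z,t,e^\lambda\xi)]$. The function $U-T$ has a local maximum in $\xi$, so $D=T(ND+1)$. In particular $ND+1\ne0$.

Now move $(z,t)$ along the line, and take $\xi(\lambda)=e^{a\lambda}\xi$ with $a\in\mathbb C$. Then
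$$\log T=N(U-v)+2\operatorname{Re}(a\lambda)+\text{const}.$$
Thus $\partial\log T$ equals $a(ND+1)$ plus a term independent of $a$. Choose $a$ so that $\partial\log T=0$. Since $v$ is psh,
$$\Delta T=NT(\Delta U-\Delta v)\le\Delta U .$$
So $\Delta(U-T)\ge0$.

This proves the claim, and hence (11). It follows that $\partial_\xi^2u_t\le C\nu_z(\xi)$ in the sense of distributions. Consequently $|D_z^2u|\le C/\delta$, and
$$\mathcal Lu_t(z;\eta)\le C\Big(|\eta|^2+\frac{|\nabla\psi\cdot\eta|^2}\psi\Big).\tag{15}$$

## 5. Regularity in time

**Lemma 10.** Suppose there is a bounded continuous psh function $\rho\le0$ on $\Omega$ such that $\rho-u_t$ is psh for every $t\in(0,1)$. Then $0\le\partial_t^2u\le Ct^{-2}(1-t)^{-2}$.

*Proof.* For $|a|\le1/2$ set
$$w_a=1+at,\qquad t_a=\frac{(1+a)t}{1+at},\qquad T_af(z,t)=w_af(z,t_a),\qquad S_a=\tfrac12(T_a+T_{-a}).$$
Then $T_a\Psi=(1-t)u_0+(1+a)tu_1$, so $S_a\Psi=\Psi$.

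Let $f$ be smooth and jointly psh. Subscripts on $f$ will denote derivatives. Direct differentiation gives
$$\begin{gathered}\partial_a^2T_af=w_af_{tt}(z,t_a)(\partial_at_a)^2,\qquad \partial_t^2T_af=w_af_{tt}(z,t_a)(\partial_tt_a)^2,\\ \partial_t\nabla T_af=w_a\nabla f_t(z,t_a)\,\partial_tt_a+a\nabla f(z,t_a).\end{gathered}\tag{16}$$
In particular, $\varphi(a)=T_af(z,t)$ is convex in $a$. By approximation the same holds for $u$, so the finite number
$$\mathcal M(a)=\sup(S_au-u)$$
is nonnegative.

The joint Levi form of $f$ in the direction $(\eta,\eta_0)$ is
$$\mathcal Lf(z;\eta)+2\operatorname{Re}(\bar\eta_0\nabla f_t\cdot\eta)+f_{tt}|\eta_0|^2.$$
Let $0<a\le1/4$. By (16), the joint Levi form of $S_af$ is at least $-a|\eta_0||Y|$, where
$$Y=\big(\nabla f(z,t_a)-\nabla f(z,t_{-a})\big)\cdot\eta .$$

Suppose that $\mathcal Lf(z;\eta)\le J:=\mathcal L\tilde\rho(z;\eta)$ at all relevant times, for a smooth psh function $\tilde\rho$. Positivity of the joint Levi form gives $|\nabla f_t\cdot\eta|^2\le Jf_{tt}$. By (16), the Cauchy–Schwarz inequality and $w_b\ge1/2$,
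$$|Y|^2\le J\Big(\int_{-a}^a\sqrt{\varphi''(b)/w_b}\,db\Big)^2\le4aJ\int_{-a}^a\varphi''(b)\,db\le8J\,(S_{2a}f-f).$$
The last step uses $S_{2a}f-f=\frac12\int_{-2a}^{2a}(2a-|b|)\varphi''(b)\,db$.

Wherever $S_{2a}f-f\le M'$ for a constant $M'$, the joint Levi form of $S_af$ is therefore at least $-a\sqrt{M'}\,(J+2|\eta_0|^2)$. So $S_af+a\sqrt{M'}\,(\tilde\rho+t^2-t)$ is jointly psh there.

Apply this on relatively compact sets to mollifications $f$ of $u$ and $\tilde\rho$ of $\rho$, using the same kernel in $z$, with any $M'>\mathcal M(2a)$. In the limit,
$$S_au+a\sqrt{\mathcal M(2a)}\,(\rho+t^2-t)$$
is jointly psh. It lies below $S_a\Psi=\Psi$, hence below $u$. Therefore
$$\mathcal M(a)\le C_\rho\,a\sqrt{\mathcal M(2a)},\qquad C_\rho=\|\rho\|_\infty+1.$$
The numbers $m_j=4^j\mathcal M(2^{-j})$, $j\ge1$, satisfy $m_{j+1}\le2C_\rho\sqrt{m_j}$. So they are bounded.

Finally, $a^{-2}(S_au-u)\to\frac12t^2(1-t)^2\partial_t^2u$ in distributions as $a\to0$. This follows from (16) for smooth functions, and in general by transferring the operator to the test function. The upper bound follows. The lower bound is convexity in $t$. ∎

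**End of the proof of Theorem 3.** We have
$$\mathcal L(-\sqrt\psi)(z;\eta)\ge\frac{\gamma|\eta|^2}{2\psi^{1/2}}+\frac{|\nabla\psi\cdot\eta|^2}{4\psi^{3/2}}.\tag{17}$$
By (15), Lemma 10 applies with $\rho=-C\sqrt\psi$. So $D_z^2u$ and $\partial_t^2u$ are locally bounded. Positivity of the joint Levi form then bounds the mixed derivatives. Hence $u\in C^{1,1}_{\rm loc}(\Omega\times(0,1))$. ∎

## 6. The ball: proof of Theorem 4

We refine the automorphism argument of [BT, DR]. Let $e$ be a unit vector, $A$ a skew-Hermitian matrix and $b\in\mathbb R$. The holomorphic vector field
$$X(y)=Ay+b\,(e-\langle y,e\rangle y)$$
is tangent to the sphere. It generates automorphisms $g_\varepsilon$ of $\mathbb B$.

Put $\Gamma=\|A\|+|b|$ and $\phi(y)=\sqrt{1-\operatorname{Re}\langle y,e\rangle}$. The function $\phi$ is concave, and $|y-e|^2\le2\phi^2$ on $\mathbb B$. Hence
$$|X|\le\|A\|+3|b|\phi,\qquad |X|+|DX|\le C\Gamma.$$
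For $|\varepsilon|\Gamma\le1$, Gronwall's inequality gives
$$|g_\varepsilon(y)-y-\varepsilon X(y)|\le C\varepsilon^2\Gamma|X(y)|.\tag{18}$$
Since $u\le\Psi$ and $u_0,u_1\in C^{1,1}$, the jointly psh function
$$\tfrac12(u_t\circ g_\varepsilon+u_t\circ g_{-\varepsilon})-C\varepsilon^2\Gamma\,(\|A\|+|b|\phi)$$
lies below $\Psi$. It therefore lies below $u$.

By Corollary 2, $|\nabla u_t|\le C\delta^{-1/2}$. Suppose $\xi=X(z)$ is a unit vector. Using (18), we get for small $\varepsilon$
$$u_t(z+\varepsilon\xi)+u_t(z-\varepsilon\xi)-2u_t(z)\le C\varepsilon^2\Gamma\big(\|A\|+|b|\phi(z)+\delta^{-1/2}\big).\tag{19}$$

If $|z|\le1/2$, the real-linear map $a\mapsto a-\langle z,a\rangle z$ is uniformly invertible. So every unit $\xi$ arises with $A=0$ and $|b|\le C$.

If $|z|>1/2$, take $e=z/|z|$ and $b=\operatorname{Re}\langle\xi,e\rangle/(1-|z|^2)$. Choose $A$ with $\|A\|\le C$ and $Az=\xi-\operatorname{Re}\langle\xi,e\rangle e$. Then $X(z)=\xi$, $\phi(z)=\sqrt\delta$ and $|b|\le1/\delta$. The right side of (19) is at most $C\varepsilon^2\delta^{-3/2}$. If $\operatorname{Re}\langle\xi,z\rangle=0$, then $b=0$ and it is at most $C\varepsilon^2\delta^{-1/2}$.

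The allowed size of $\varepsilon$ is locally uniform in $z$. Thus $|D_z^2u|\le C\delta^{-3/2}$. In complex tangential directions the Levi form of $u_t$ is at most $C\delta^{-1/2}$ almost everywhere. Since the Levi form is nonnegative,
$$\mathcal Lu_t(z;\eta)\le C\big(\delta^{-1/2}|\eta|^2+\delta^{-3/2}|\langle\eta,z\rangle|^2\big).$$
By (17), Lemma 10 applies with $\rho=-C\sqrt{1-|z|^2}$. We conclude as for Theorem 3. ∎

## 7. Sharpness

**The rate $\delta^{-3/2}$.** In the ball of $\mathbb C^n$, $n\ge2$, take $u_0=\operatorname{Re}z_2=-u_1$. Let $f=P(u_0,u_1)$, so that $f\le-|\operatorname{Re}z_2|$. The sub-mean value inequality in $z_2$ gives
$$f(x,0,\dots,0)\le-\frac2\pi\sqrt{1-x^2}\qquad(0<x<1),$$
while $f(1,0,\dots,0)=0$. If $|D^2f|$ were $o(\delta^{-3/2})$, integrating twice would give $f(x,0,\dots,0)=o(\sqrt{1-x})$, a contradiction.

By symmetry, $u_t=u_{1-t}$ on the $z_1$-axis. Convexity in $t$ and (1) then give $u_{1/2}=f$ there. So the rate is sharp in both Theorem 1 and Theorem 4. Neither $f$ nor $u_{1/2}$ is Hölder on $\overline{\mathbb B}$ with an exponent above $1/2$.

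The next two examples use the standard description of toric geodesics. Suppose $\Omega$ is Reinhardt with logarithmic image $\mathcal D$, and $u_j=f_j(x)$, where $x_k=\log|z_k|$. Then
$$u_t=\inf\{(1-t)f_0(a)+tf_1(b):\ a,b\in\overline{\mathcal D},\ (1-t)a+tb=x\}.\tag{20}$$
Indeed, the geodesic is torus-invariant, hence convex in $(x,t)$, which gives "$\le$". The right side is bounded, convex and below $\Psi$, which gives "$\ge$".

**The rate $\delta^{-1}$.** In the unit disc take $u_0=|z|^2-1$ and $u_1=2u_0$. Formula (20) gives
$$u_t=\begin{cases}2^t|z|^2-1-t,&|z|^2\le2^{-t},\\ 2t\,(|z|^{2/t}-1),&|z|^2\ge2^{-t}.\end{cases}$$
At $|z|^2=2^{-t/2}$ we have $\delta\asymp t$, and the radial second derivative is comparable to $1/t$. So the spatial bound in Theorem 3 is the best one that is uniform in $t$. The failure of global $C^{1,1}$ regularity was already shown in [AD1].

**A geodesic that is not $C^1$.** For any $n\ge1$, let
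$$\Omega=\{z\in(\mathbb C^*)^n:|x|<1\},\qquad u_0=|x|^2+3x_1,\qquad u_1=|x|^2-3x_1.$$
The domain is bounded and strongly pseudoconvex, with real-analytic boundary. Both functions are real-analytic and strictly psh near $\overline\Omega$.

Take $t=1/2$ and $x=(s,0,\dots,0)$, and write $a=x-y$, $b=x+y$ in (20). We must minimize $s^2+|y|^2-3y_1$ subject to $|x\pm y|\le1$. The constraints force $|y_1|\le1-|s|$, and the minimum is attained at $y=(1-|s|,0,\dots,0)$. Therefore
$$u_{1/2}(e^s,1,\dots,1)=2s^2+|s|-2 .$$
This is not differentiable at the interior point $s=0$. So the interior estimate for geodesics with arbitrary data does not extend from the ball to all strongly pseudoconvex domains, although by Theorem 1 the estimate for rooftop envelopes does.
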